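\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\maH}{\mathcal{H}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hcost}{\widehat{\mathrm{cost}}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Model-Free Sample Complexity of Correlation Detection\\
and of Testing Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two unlabeled networks on $n$ vertices are correlated when they are noisy copies of one parent network. The amount of data needed to detect this is known for Gaussian Wigner and Erd\H{o}s--R\'enyi parents. We determine it, up to logarithmic factors, for arbitrary parents. At any constant level of independent edge noise, $n\,\mathrm{polylog}(n)$ edge weights, chosen non-adaptively, suffice to tell isomorphic parents from parents that are far from isomorphic, and $\Omega(n)$ are necessary. Without noise, this settles the query complexity of testing isomorphism of two unknown dense graphs up to logarithmic factors, improving the bound $n2^{O(\sqrt{\log n})}$ of Onak and Sun. The test reads two induced subgraphs on $\sqrt n\,\mathrm{polylog}(n)$ vertices and all edges at polylogarithmically many anchor vertices. The anchors cannot be dropped: induced subgraphs alone need $\Omega(n^{2/3})$ vertices, and in the noiseless case $n^{2/3}\,\mathrm{polylog}(n)$ vertices suffice.
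\end{abstract}

\section{Introduction}

A basic question about two unlabeled networks is whether they record the same underlying structure. It often has to be answered from a small part of each network:
\begin{itemize}
\item In de-anonymization, one asks whether two social networks describe the same population, and each can be accessed only through a limited number of requests.
\item In biology, one compares two interaction networks, and every edge is a noisy and costly experiment.
\item In property testing, one asks how many adjacency queries separate isomorphic graphs from graphs that are far from isomorphic \cite{FM08,OS18}.
\end{itemize}

Huang and Yang \cite{HY25} studied this question for Gaussian Wigner graphs with correlation $\rho$, observed through random induced subgraphs on $s$ vertices. For constant $\rho$ they proved that the threshold is $s^2\asymp n\log n$, and they asked what happens in block models, graphon models and more general settings. Their test uses the fact that independent Wigner graphs have no large similar subgraphs. For general networks this fails: two very different graphs can agree on a large subgraph, and many vertices can have nearly the same neighborhood.

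We remove the model for the parent altogether. Let $X$ and $Y$ be symmetric matrices with zero diagonal and entries in $[-1,1]$, indexed by disjoint sets $V_1$ and $V_2$ of size $n$. Put
\[
\dist(X,Y)=\min_{\pi}\Big(\frac1{n^2}\sum_{u,v\in V_1}\big(X_{uv}-Y_{\pi(u)\pi(v)}\big)^2\Big)^{1/2},
\]
where $\pi$ ranges over the bijections from $V_1$ to $V_2$. For unweighted graphs, $\dist^2$ is the normalized edit distance.

\begin{problem}\label{prob}
Let $0<\epsilon\le1$. The parents $X,Y$ are unknown and arbitrary. From noisy observations of some of their entries, test
\[
\maH_0:\ \dist(X,Y)\ge\epsilon\qquad\text{against}\qquad \maH_1:\ \dist(X,Y)=0 .
\]
\end{problem}

We use two kinds of observation, drawn independently in the two graphs. An \emph{induced sample of size $s$} reveals all edges among $s$ uniformly random vertices. A set of $k$ \emph{anchors} consists of $k$ uniformly random vertices, all of whose incident edges are revealed.

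\subsection{Main Results}

\begin{definition}[Noise of level $\sigma$]\label{def:noise}
Let $\sigma\ge1$. The observed graphs $A,B$ are symmetric with zero diagonal, and all their entries above the diagonal are independent. For a known function $g$,
\[
\E A_{uv}=X_{uv},\qquad \E g(A_{uv})=X_{uv}^2,\qquad \|A_{uv}\|_{\psi_2}\le\sigma,\qquad \|g(A_{uv})\|_{\psi_1}\le\sigma^2,
\]
and the same holds for $B$ and $Y$. Here $\|\cdot\|_{\psi_2}$ and $\|\cdot\|_{\psi_1}$ are the sub-Gaussian and sub-exponential norms.
\end{definition}

For additive Gaussian noise of variance $v$, take $g(a)=a^2-v$. For unweighted parents, take $g(a)=a$. After rescaling, the latter covers random edge deletions and flips at known rates. Some knowledge of this kind is necessary. The pair $X=Y=0$ observed in $\pm1$ noise looks exactly like two independent $\pm1$ parents observed without noise.

\begin{definition}[Risk and strong detection]
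The \emph{risk} of a test is its largest error probability under $\maH_0$ plus its largest error probability under $\maH_1$. The test achieves \emph{strong detection} if its risk tends to $0$ as $n\to\infty$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Lambda=\lceil\sigma\epsilon^{-1}\log n\rceil$, and suppose $\Lambda\le n^{1/100}$. There is a test that achieves strong detection from an induced sample of size $\lceil\Lambda^{47}\sqrt n\rceil$ and $\Lambda^{26}$ anchors in each graph. It reads $n\Lambda^{O(1)}$ entries, and it remains valid if $\maH_1$ is enlarged to $\dist(X,Y)\le\Lambda^{-14}$.

Conversely, if $\epsilon\le1/3$ and $n$ is large, every test that reads at most $n/3$ entries has risk at least $0.9$, even if it is adaptive and there is no noise.
\end{theorem}

The new statement is the upper bound; the converse is due to Fischer and Matsliah \cite{FM08}. We have not optimized the powers of $\Lambda$.

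For noiseless unweighted graphs, Problem~\ref{prob} is the problem of testing isomorphism of two unknown dense graphs. For fixed $\epsilon$, Fischer and Matsliah \cite{FM08} gave a test with $\widetilde O(n^{5/4})$ queries. Onak and Sun \cite{OS18} improved this to $n2^{O(\sqrt{\log n})}$, which is the best earlier bound that we know of. Both papers assume exact observations. Theorem~\ref{thm:main} shows that the query complexity is $\widetilde\Theta(n)$. This remains true when every answer is flipped independently with probability $0.49$ and repeating a query returns the same answer.

The model of \cite{HY25} is also a special case. A correlated pair can be written as $\sqrt\rho\,W+\sqrt{1-\rho}\,Z_j$, $j=1,2$, up to relabeling. With $X=W/(3\sqrt{\log n})$ we get $\sigma=O(\rho^{-1/2})$ and $\epsilon\asymp(\log n)^{-1/2}$ with high probability. So at constant correlation, their $n\log n$ entries are enough for every parent, up to logarithmic factors.

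When the vertices of the parent are well separated, the anchors are not needed.

\begin{corollary}\label{cor}
Suppose that under $\maH_1$ any two rows of $X$, and any two rows of $Y$, are at Euclidean distance at least $\epsilon\sqrt n$. Then the upper bound in Theorem~\ref{thm:main} holds without anchors.
\end{corollary}

Consider a block model or graphon model with edge probabilities in $[c,1-c]$, and take $\epsilon^2=c/2$. With high probability its rows are separated as in Corollary~\ref{cor}, and two independent draws are at distance at least $\epsilon$. Hence induced samples of size $\sqrt n\,\mathrm{polylog}(n)$ detect correlation in all these models, without knowledge of the model. Order $\sqrt n$ is needed for the two samples to share a vertex.

For arbitrary parents, induced sampling has a different exponent.

\begin{theorem}\label{thm:induced}
Let $X,Y$ be unweighted and observed without noise. Let $\Lambda=\lceil\epsilon^{-1}\log n\rceil\le n^{1/100}$. Then induced samples of size $s\ge\Lambda^7n^{2/3}$ suffice for strong detection.

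Conversely, there is a constant $c>0$ such that, if $\epsilon\le1/3$, $s\le cn^{2/3}$ and $n$ is large, then every test based on induced samples of size $s$ has risk at least $0.9$.
\end{theorem}

Thus a polylogarithmic number of anchors reduces the number of entries from $n^{4/3}$ to $n$, up to logarithmic factors. The proofs of these results are assembled in Appendix~\ref{apd:thm}.

\subsection{Related Work}

\paragraph{Correlation detection.}
Thresholds for fully observed Gaussian and Erd\H{o}s--R\'enyi graphs were established in \cite{WXY23}. Sampled versions are treated in \cite{HY25,HY26}. Two-sample testing for arbitrary mean matrices is studied in \cite{GGCL20}, where the vertex correspondence is known.

\paragraph{Testing graphs and distributions.}
We use two ideas from the isomorphism testing literature. From \cite{FM08} we take the enumeration of candidate common vertices, which then serve as coordinates for all other vertices. From \cite{OS18} we take the observation that the distances between rows within one graph can be learned from a near-linear number of entries. The exponent $2/3$ comes from testing closeness of distributions \cite{BFRSW13,Val11,CDVV14}, and our lower bound for induced samples adapts the mixture of heavy and light elements used there.

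\paragraph{Kernels and matrix scaling.}
Comparing distributions through a positive definite kernel is standard \cite{GBRSS12}. Kernel norms of measures reweighted by Sinkhorn scaling \cite{Sin64} appear in the analysis of Sinkhorn divergences \cite{FSVATP19}. We use this combination to certify a matching from a sample of about $\sqrt n$ vertices.

\subsection{Contributions and Outlines}

The main new step is Lemma~\ref{lem:kernel}. After each graph is reweighted by its own Sinkhorn scaling, a single weighted count of close pairs certifies an almost perfect fractional matching between the two vertex sets. This count can be estimated at the birthday scale, and it is stable under noise. For Theorem~\ref{thm:induced}, the new step is a refinement game whose length is bounded by an entropy argument.

Section~\ref{sec:pos} presents the two tests, and Section~\ref{sec:imp} the lower bounds. Section~\ref{sec:future} lists what remains open. The appendices contain all proofs.

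\section{Possibility Results}\label{sec:pos}

Let $V=V_1\cup V_2$, and for $S\subseteq V$ let $S_j=S\cap V_j$. A \emph{$p$-sample} contains each vertex of $V$ independently with probability $p$.

Both tests first draw a $p$-sample, called the \emph{pool}. They then consider \emph{seeds}, which are short lists $\xi=((c_i,c_i'))_i$ with $c_i\in V_1$ and $c_i'\in V_2$. A seed is a guess that $c_i$ corresponds to $c_i'$. Under $\maH_1$ the pool contains a correct seed. Under $\maH_0$ every seed must be rejected, including those that describe a real but small common subgraph. Throughout, $n$ is large and implicit constants are absolute.

\subsection{Detection by Weighted Close Pairs}\label{sec:anchor}

Set
\[
\lambda=\Lambda^2,\quad \eta=\Lambda^{-8},\quad \zeta=\eta/\lambda=\Lambda^{-10},\quad k=\Lambda^{26},\quad T=\Lambda^{28},\quad \mu=\Lambda^{36},\quad p=\sqrt{\mu/n}.
\]
We will often use $\Lambda^{-2}\le\epsilon^2/\log^2n$.

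For a pair $e$ of vertices in one graph, let $O_e$ be the observed entry of $A$ or $B$, and let $g_e=g(O_e)$. On the diagonal put $O_e=g_e=0$. Define
\[
\Delta(e,f)=g_e+g_f-2O_eO_f .
\]
For $e\ne f$ this is an unbiased estimate of the squared difference of the two parent entries.

In this subsection a seed has $k$ pairs and $2k$ distinct vertices. Write $c_i(x)=c_i$ for $x\in V_1$ and $c_i(x)=c_i'$ for $x\in V_2$. For distinct $x,y\in V$, the seed gives the estimated squared distance
\[
D_\xi(x,y)=\Big(\frac1k\sum_{i=1}^k\Delta\big(xc_i(x),\,yc_i(y)\big)\Big)_+ .
\]
For distinct $x,x'$ in the same graph, define $D_0(x,x')$ by the same formula with the $k$ anchors of that graph in place of the seed. Put $D_0(x,x)=0$. Call $\{x,x'\}$ \emph{distorted} by $\xi$ if $D_\xi(x,x')<D_0(x,x')-2\zeta$.

The anchors reveal $D_0$ for all pairs within each graph. By Sinkhorn's theorem \cite{Sin64}, a symmetric matrix with positive entries has a symmetric scaling that is doubly stochastic. So there are positive weights $a(x)$ with
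\begin{equation}\label{eq:sinkhorn}
\sum_{x'\in V_j}a(x)a(x')e^{-\lambda D_0(x,x')}=1\qquad\text{for all }x\in V_j,\ j=1,2 .
\end{equation}
The term $x'=x$ shows that $a(x)\le1$. For example, a vertex in an isolated cluster of $m$ identical vertices has weight about $m^{-1/2}$. Define
\[
w_\xi(x,y)=a(x)a(y)e^{-\lambda D_\xi(x,y)}\in[0,1],\qquad x\in V_1,\ y\in V_2 .
\]

A \emph{trial} consists of two fresh independent $p$-samples $S,S'$. A seed $\xi$ \emph{passes} the trial if the following three conditions hold.
\begin{enumerate}
\item[(T1)] Neither $S$ nor $S'$ contains a distorted pair.
\item[(T2)] $\displaystyle N:=\sum_{(x,y)\in S_1\times S_2}w_\xi(x,y)\ge(1-11\eta)\mu$.
\item[(T3)] $\displaystyle Z:=\sum_{(x,y)\in S_1\times S_2}\ \sum_{(x',y')\in S'_1\times S'_2}w_\xi(x,y)\,w_\xi(x',y')\,\Delta(xx',yy')\le\epsilon^2\mu^2/20$.
\end{enumerate}
The test draws $T$ trials and uses them for all seeds. It outputs $\maH_1$ if some seed with vertices in the pool passes more than half of the trials, and $\maH_0$ otherwise.

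To analyze the test, define for a matrix $P$ on $V_1\times V_2$
\[
\cost(P)=\frac1{n^2}\sum_{x,y,x',y'}P(x,y)P(x',y')\,(X_{xx'}-Y_{yy'})^2 .
\]
Let $\hcost(P)$ be the same sum with $\Delta(xx',yy')$ in place of the square. Call $U\subseteq V$ \emph{Euclidean} for $\xi$ if there is a map $\psi$ from $U$ to a Euclidean space with
\begin{equation}\label{eq:euclid}
\big|D_\xi(x,y)-\|\psi(x)-\psi(y)\|^2\big|\le\zeta\qquad\text{for all distinct }x,y\in U .
\end{equation}
Call $U$ \emph{admissible} if, in addition, it contains at most $\eta n$ distorted pairs. Let $w_\xi^U$ equal $w_\xi$ on $U_1\times U_2$ and zero elsewhere. We write $\|\cdot\|_1$ for the sum of the absolute values of the entries.

The first two lemmas control the noise. A seed may be chosen to exploit the noise, but it can do so only on a few vertices.

\begin{lemma}\label{lem:noise}
With probability $1-o(1)$ over the noise, the following hold.
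\begin{enumerate}
\item[(a)] $|\Delta(e,f)|\le\Lambda^2$ for all $e,f$.
\item[(b)] For every seed $\xi$ there is a set $E_\xi$ of at most $4k$ vertices such that $V\setminus E_\xi$ is Euclidean for $\xi$.
\item[(c)] $|\hcost(P)-\cost(P)|\le\Lambda^{-2}$ for every doubly stochastic $P$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:coord}
Fix a bijection $\pi^*:V_1\to V_2$. Put $\psi(x)=n^{-1/2}(X_{xv})_{v\in V_1}$ for $x\in V_1$ and $\psi(y)=n^{-1/2}(Y_{y\pi^*(v)})_{v\in V_1}$ for $y\in V_2$. Let $\{c_1,\dots,c_k\}$ be a uniformly random $k$-subset of $V_1$, and let $c_i'=\pi^*(c_i)$. Then with probability $1-o(1)$, inequality \eqref{eq:euclid} holds with $U=V$, and it also holds for $D_0$ within each graph.
\end{lemma}

A small sample can estimate the total weight of $w_\xi$, but it cannot estimate the row and column sums. The next lemma shows that the total weight already determines them.

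\begin{lemma}[Total weight certifies a matching]\label{lem:kernel}
Let $U$ be admissible for $\xi$.
\begin{enumerate}
\item[(a)] $\|w_\xi^U\|_1\le2n$, and every row sum and column sum of $w_\xi^U$ is at most $2\sqrt n$.
\item[(b)] If $\|w_\xi^U\|_1\ge(1-12\eta)n$, then there is a doubly stochastic $P$ with $\|P-w_\xi^U\|_1=O(\sqrt\eta\,n)$. On the event of Lemma~\ref{lem:noise}, it satisfies $|\cost(P)-\hcost(w_\xi^U)|=O(\Lambda^{-2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sample}
Fix observations satisfying Lemma~\ref{lem:noise}(a), and fix $D_0$, a seed $\xi$ and an admissible set $U$. Let $N^U,Z^U$ be the statistics $N,Z$ computed from $w_\xi^U$. With probability $1-O(1/\Lambda)$ over one trial,
\[
\Big|N^U-\frac\mu n\|w_\xi^U\|_1\Big|\le\eta\mu,\qquad \big|Z^U-\mu^2\,\hcost(w_\xi^U)\big|\le\Lambda^{-2}\mu^2 .
\]
\end{lemma}

The last lemma rounds a fractional matching. It is the $L^2$ form of an inequality of Pikhurko \cite{Pik10}.

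\begin{lemma}\label{lem:round}
For every doubly stochastic $P$, we have $\dist(X,Y)\le3\,\cost(P)^{1/2}$.
\end{lemma}

\paragraph{Type I error.}
A seed that often passes (T1) has an admissible set, and the samples that pass almost always lie inside it. Condition (T2) then yields a fractional matching, and (T3) shows that its cost is small. By Lemma~\ref{lem:round}, this cannot happen under $\maH_0$.

\begin{proposition}\label{prop:sound}
Suppose $\dist(X,Y)\ge\epsilon$, and fix observations satisfying Lemma~\ref{lem:noise}. For any symmetric $D_0\ge0$ with zero diagonal, every seed passes a trial with probability at most $1/3$.
\end{proposition}

\paragraph{Type II error.}
The weights in the two graphs come from different anchors and different noise, so corresponding vertices need not have equal weights. The inequality between the arithmetic and geometric means shows that a mismatch does not reduce the total weight.

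\begin{proposition}\label{prop:complete}
Suppose $\dist(X,Y)\le\Lambda^{-14}$. With probability $1-o(1)$ over the noise, the anchors and the pool, some seed in the pool passes a trial with probability $1-o(1)$.
\end{proposition}

\subsection{Detection by a Refinement Game}\label{sec:game}

We now take the setting of Theorem~\ref{thm:induced}, with new parameters
\[
\theta=\epsilon^2,\qquad \beta=\theta/1000,\qquad K=\lceil50\theta^{-1}\log_2n\rceil+1,\qquad p=\Lambda^3n^{-1/3},\qquad \mu=p^2n .
\]
A seed is now any list of at most $K$ pairs. It gives $x\in V_1$ the \emph{label} $(X_{xc_i})_i$ and $y\in V_2$ the label $(Y_{yc_i'})_i$. Let $\nu_{\xi,j}$ be the law of the label of a uniform vertex of $V_j$.

We use the following result of \cite{CDVV14}. For two distributions on a set of at most $2n$ points, $O(n^{2/3}\beta^{-2})$ independent samples distinguish equality from total variation distance at least $\beta$, with probability $2/3$. The tester uses only the counts of the observed points. We take the majority of $O(K\log n)$ repetitions, with the same random vertices for all seeds, and call a seed \emph{balanced} if it is accepted. By a union bound, with probability $1-o(1)$ every seed satisfies
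\begin{equation}\label{eq:balanced}
\nu_{\xi,1}=\nu_{\xi,2}\quad\Longrightarrow\quad\xi\text{ is balanced}\quad\Longrightarrow\quad\TV(\nu_{\xi,1},\nu_{\xi,2})<\beta .
\end{equation}

It remains to check the edges. Without anchors we cannot correct for the sizes of small label classes, so we let an adversary choose what to check. For a matching $M\subseteq V_1\times V_2$, its \emph{defect} is the fraction of $((x,y),(x',y'))\in M^2$ with $X_{xx'}\ne Y_{yy'}$. A pair $(c,c')$ \emph{splits} $(x,y)$ if $X_{xc}\ne Y_{yc'}$.

Draw one more $p$-sample $S$. The game starts from the empty seed, and each round has two moves.
\begin{enumerate}
\item The challenger presents a matching $M\subseteq S_1\times S_2$ between vertices with equal labels, of size at least $\mu/2$ and defect at least $\theta/2$.
\item The prover appends to the seed a pair $(c,c')$ from the pool. It must split at least a fraction $\theta/32$ of $M$, and the new seed must be balanced.
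\end{enumerate}
A player who cannot move loses, and the prover wins once $K$ rounds are completed. The game is finite and depends only on observed entries. The test outputs $\maH_1$ if the prover has a winning strategy.

\begin{proposition}\label{prop:game}
In the setting of Theorem~\ref{thm:induced}, this test achieves strong detection.
\end{proposition}

\section{Impossibility Results}\label{sec:imp}

For each lower bound we give a random pair of unweighted parents under each hypothesis, and bound the total variation distance between the two laws of the noiseless observations. Under $\maH_0$, the graph $X$ will contain a uniformly random graph on at least $n/2$ vertices that is independent of $Y$. A Chernoff bound and a union bound over the $n!$ bijections then give $\dist(X,Y)^2\ge1/8-o(1)>1/9$ with probability $1-o(1)$. So for $\epsilon\le1/3$ the risk is at least $1-\TV-o(1)$.

\subsection{Arbitrary sampling schemes}

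Let $X$ be a uniformly random graph. Let $Y$ be an independent copy under $\maH_0$, and a uniformly random relabeling of $X$ under $\maH_1$.

\begin{proposition}[cf.\ \cite{FM08}]\label{prop:query}
For any adaptive scheme that reads $Q$ entries, $\TV\le Q^2/(2n(n-1))$.
\end{proposition}

\subsection{Induced subgraph sampling}

Let $\sqrt n\le s\le n^{2/3}$. In each graph form $h=\lfloor s/2\rfloor$ classes of $b=\lceil n/(2s)\rceil$ vertices. Give these classes $h$ distinct \emph{heavy} types, the same in both graphs. Each of the remaining $n-hb\ge n/2$ vertices gets its own \emph{light} type. The two graphs have the same light types under $\maH_1$, and disjoint light types under $\maH_0$.

Draw a uniformly random graph on the types. Join two vertices of the same graph if their types are adjacent, and relabel each graph uniformly at random. Two sampled vertices of the same light type, one in each graph, then look exactly like two sampled vertices of the same heavy type.

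\begin{proposition}\label{prop:induced}
For induced samples of size $s$ from this construction, $\TV=O(s^{3/2}/n)+o(1)$.
\end{proposition}

\section{Future Directions and Discussions}\label{sec:future}

Up to logarithmic factors, no parent requires more observations than a completely random one, provided that the sample includes a few anchors. Several questions remain open.
\begin{itemize}
\item \emph{Adversarial noise.} Theorem~\ref{thm:main} allows random noise of any constant level, but adversarial changes only of inverse polylogarithmic size. We do not know whether $\dist(X,Y)$ can be estimated within any constant from $n^{1+o(1)}$ entries.
\item \emph{Logarithmic factors.} Is the worst case exactly $n\log n$, as for induced samples of Wigner graphs?
\item \emph{Noise and sparsity.} The upper bound in Theorem~\ref{thm:induced} is proved only without noise. The dependence of Theorem~\ref{thm:main} on $\sigma$ and $\epsilon$ is polynomial but not optimal, which matters for weak correlation and for sparse graphs.
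\item \emph{Running time.} Our results concern the number of observations. Both tests use exhaustive search and do not run in polynomial time.
\end{itemize}

\appendix

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:induced}}\label{apd:thm}

\paragraph{Theorem~\ref{thm:main}.}
Given the noise, the anchors and the pool, the trials are independent. Under $\maH_0$, combine Lemma~\ref{lem:noise}, Proposition~\ref{prop:sound}, Hoeffding's inequality and a union bound over seeds. The error probability is at most $n^{2k}e^{-T/18}+o(1)=o(1)$, since $T\ge k\log^2n$. Under the enlarged $\maH_1$, the error probability is $o(1)$ by Proposition~\ref{prop:complete}.

Apart from the anchors, the test reads only entries inside the union of $2T+1$ independent $p$-samples. In each graph this union has expected size at most $3\Lambda^{46}\sqrt n$, so its size is at most $\Lambda^{47}\sqrt n$ with probability $1-o(1)$. The joint law of the samples is invariant under permutations of $V_1$ and of $V_2$. They can therefore be generated inside induced samples of the stated size. The converse follows from Proposition~\ref{prop:query}.

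\paragraph{Corollary~\ref{cor}.}
Run the same test with $D_0(x,x')=3\lambda^{-1}\log n$ for all $x\ne x'$. Proposition~\ref{prop:sound} applies unchanged. The proof of Proposition~\ref{prop:complete} uses the anchors only in its first two steps, which we now replace. No pair is distorted, because $D_\xi\ge\epsilon^2-\zeta\ge D_0$ within each graph. Also $a(x)^2\ge1-n^{-2}$. With $F$ as in that proof, each $x\in F$ has $D_\xi(x,\pi^*(x))\le2\zeta$ and so $w_\xi(x,\pi^*(x))\ge1-3\eta$. Hence $\|w_\xi\|_1\ge(1-4\eta)n$.

\paragraph{Theorem~\ref{thm:induced}.}
With probability $1-o(1)$, the test of Section~\ref{sec:game} uses
\[
O(pn+n^{2/3}\beta^{-2}K\log n)=O(\Lambda^6n^{2/3})
\]
vertices. As above, they can be generated inside the induced samples. Proposition~\ref{prop:game} gives the upper bound. A smaller sample can be simulated from a larger one, so the converse follows from Proposition~\ref{prop:induced} with $s=\lfloor cn^{2/3}\rfloor$.

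\section{Proof of Propositions}

\subsection{Proof of Proposition~\ref{prop:sound}}

Suppose that $\xi$ passes a trial with probability greater than $1/3$. Let $t=2\log n$. Let $H$ be the set of vertices that lie in more than $t/p$ distorted pairs, and put $U=V\setminus(H\cup E_\xi)$. This set is Euclidean.

Let $m$ be the number of distorted pairs in $U$. The number of these pairs that lie in $S$ has mean $p^2m$ and variance at most
\[
p^2m+p^3\cdot2m\cdot t/p=(1+2t)p^2m .
\]
It equals zero with probability greater than $1/3$. By Chebyshev's inequality, $m\le3(1+2t)n/\mu\le\eta n$. So $U$ is admissible.

The probability that $S$ meets $H$ and contains no distorted pair is at most $2n(1-p)^{t/p}\le2/n$. The probability that $S$ meets $E_\xi$ is at most $4kp=4\Lambda^{44}/\sqrt n=o(1)$. The same bounds hold for $S'$. Hence, with probability at least $1/3-o(1)$, the seed passes and $S\cup S'\subseteq U$. On this event $N=N^U$ and $Z=Z^U$. It intersects the event of Lemma~\ref{lem:sample}, so
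\[
\|w_\xi^U\|_1\ge(1-12\eta)n,\qquad \hcost(w_\xi^U)\le\epsilon^2/20+\Lambda^{-2}.
\]
By Lemma~\ref{lem:kernel}(b), some doubly stochastic $P$ has $\cost(P)\le(1/20+o(1))\epsilon^2$. Lemma~\ref{lem:round} then gives $\dist(X,Y)<\epsilon$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:complete}}

Let $\pi^*$ attain $\dist(X,Y)$, write $x^*=\pi^*(x)$, and let $\psi$ be as in Lemma~\ref{lem:coord}. All distances between the points $\psi(x)$ are at most $2$.

\emph{Step 1: the seed.} The set of $v\in V_1$ such that both $v$ and $v^*$ are in the pool contains each vertex independently with probability $p^2$. Its expected size is $\mu\ge2k$, so it has at least $k$ elements with probability $1-o(1)$. Choose $k$ of them uniformly. They form a uniform $k$-subset of $V_1$; let $\xi$ be the corresponding seed. We work on the events of Lemmas~\ref{lem:noise} and~\ref{lem:coord}. Then no pair is distorted, and $U=V$ is admissible. In particular, (T1) always holds.

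\emph{Step 2: the total weight.} Let $F=\{x\in V_1:\|\psi(x)-\psi(x^*)\|\le\zeta\}$. Since $\sum_x\|\psi(x)-\psi(x^*)\|^2\le n\Lambda^{-28}$, we have $|V_1\setminus F|\le\eta n$. For $x,z\in F$, replacing $\psi(z^*)$ by $\psi(z)$, or $\psi(x)$ by $\psi(x^*)$, changes $\|\psi(x)-\psi(z^*)\|^2$ by at most $4\zeta$. Therefore
\begin{equation}\label{eq:both}
D_\xi(x,z^*)\le\min\{D_0(x,z),\,D_0(x^*,z^*)\}+6\zeta .
\end{equation}
For $x\in F$ put
\[
r_1(x)=\sum_{z\in F}a(x)a(z)e^{-\lambda D_0(x,z)},\qquad r_2(x)=\sum_{z\in F}a(x^*)a(z^*)e^{-\lambda D_0(x^*,z^*)} .
\]
By \eqref{eq:sinkhorn}, $0\le r_j\le1$ and $\sum_{x\in F}r_j(x)\ge(1-2\eta)n$. The two bounds in \eqref{eq:both} give
\[
\|w_\xi\|_1\ge e^{-6\eta}\sum_{x\in F}\frac{a(x^*)}{a(x)}\,r_1(x),\qquad
\|w_\xi\|_1\ge e^{-6\eta}\sum_{x\in F}\frac{a(x)}{a(x^*)}\,r_2(x).
\]
Average them, and apply the inequality of arithmetic and geometric means to each term. Since $\sqrt{r_1r_2}\ge r_1r_2\ge r_1+r_2-1$,
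\[
\|w_\xi\|_1\ge e^{-6\eta}\sum_{x\in F}\sqrt{r_1(x)r_2(x)}\ge e^{-6\eta}(1-4\eta)n\ge(1-10\eta)n .
\]
By Lemma~\ref{lem:sample}, (T2) holds with probability $1-o(1)$.

\emph{Step 3: the cost.} Take $P$ from Lemma~\ref{lem:kernel}(b), and let $(x,y)$ and $(x',y')$ be independent with law $P/n$. If $\|\psi(x)-\psi(y)\|^2>3\lambda^{-1}\log n+\zeta$, then $w_\xi(x,y)\le n^{-3}$. Such pairs have probability at most $n^{-2}+O(\sqrt\eta)$ under $P/n$. So
\[
d^2:=\E\|\psi(x)-\psi(y)\|^2\le3\lambda^{-1}\log n+\zeta+O(\sqrt\eta)=o(\epsilon^2).
\]
Identify $V_2$ with $V_1$ through $\pi^*$, and write
\[
X_{xx'}-Y_{yy'}=(X_{xx'}-Y_{yx'})+(Y_{yx'}-X_{yx'})+(X_{x'y}-Y_{y'y}).
\]
The three terms have $L^2$ norms $d$, $\dist(X,Y)$ and $d$. Thus $\cost(P)=o(\epsilon^2)$, and hence $\hcost(w_\xi)=o(\epsilon^2)$. By Lemma~\ref{lem:sample}, (T3) holds with probability $1-o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:game}}

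We work on the event \eqref{eq:balanced}.

\paragraph{Type II error.}
Identify the two graphs through an isomorphism, so that $Y=X$. The prover appends only pairs of the form $(v,v)$, so every seed that arises is balanced. We show that a suitable $v$ always exists.

Let $t=\Lambda^5$. For a list of $t$ vertex pairs $(x,y)$, consider the set of $v$ such that $(v,v)$ splits at least a fraction $\theta/16$ of the list. These sets form a family $\mathcal F$ of at most $n^{2t}$ sets, which depends only on $X$. With probability $1-o(1)$, every $R\in\mathcal F$ satisfies the following.
\begin{itemize}
\item If $|R|\le\theta\mu/(100p)$, then $R$ has fewer than $\theta\mu/16$ vertices in each of $S_1$ and $S_2$.
\item If $|R|>\theta\mu/(100p)$, then $R$ contains a vertex with both copies in the pool.
\end{itemize}
Indeed, for one set the failure probabilities are at most $2\cdot2^{-\theta\mu/16}$ and $e^{-\theta\Lambda^9/100}$. Both are $o(n^{-2t})$.

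Given a challenge $M$, let $f(v)$ be the fraction of $M$ split by $(v,v)$. If $X_{xx'}\ne X_{yy'}$, then $X_{xx'}\ne X_{yx'}$ or $X_{x'y}\ne X_{y'y}$. So the averages of $f$ over the two sides of $M$ sum to at least $\theta/2$. On one side, at least $\theta|M|/8\ge\theta\mu/16$ vertices therefore have $f\ge\theta/8$.

By Hoeffding's inequality and a union bound over $v$, some list of $t$ elements of $M$ approximates $f$ within $\theta/32$ at every $v$. Its set $R\in\mathcal F$ contains $\{f\ge\theta/8\}$ and is contained in $\{f\ge\theta/32\}$. By the first item, $|R|>\theta\mu/(100p)$. By the second, the prover has a legal move.

\paragraph{Type I error.}
Fix a seed $\xi$ with $\TV(\nu_{\xi,1},\nu_{\xi,2})<\beta$. Let $n_j(z)$ be the number of vertices of $V_j$ with label $z$, and let $m_z=\min\{n_1(z),n_2(z)\}$. Order every label class of both graphs uniformly at random, and match the first $m_z$ vertices. This gives a matching of size at least $(1-\beta)n$.

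Let $\xi'$ extend $\xi$ by a pair $(c,c')$, and suppose $\TV(\nu_{\xi',1},\nu_{\xi',2})<\beta$. Let $\alpha_z$ and $\alpha_z'$ be the fractions of the two classes with label $z$ that are adjacent to $c$ and to $c'$, respectively. The expected number of matched pairs split by $(c,c')$ is
\[
\sum_zm_z\big(\alpha_z(1-\alpha_z')+\alpha_z'(1-\alpha_z)\big)\le\sum_z2n_1(z)\alpha_z(1-\alpha_z)+\sum_zm_z|\alpha_z-\alpha_z'| .
\]
Let $\delta$ be the entropy of $\nu_{\xi',1}$ minus that of $\nu_{\xi,1}$, in bits. The first sum on the right is at most $n\delta$, because $2\alpha(1-\alpha)$ is at most the binary entropy of $\alpha$. The second is at most $4\beta n$, because
\[
m_z|\alpha_z-\alpha_z'|\le|n_1(z)\alpha_z-n_2(z)\alpha_z'|+|n_1(z)-n_2(z)| .
\]
A transposition in one ordering changes the number of split pairs by at most $2$. By Azuma's inequality, this number exceeds its mean by $\beta n$ with probability $e^{-\Omega(\beta^2n)}=o(n^{-2})$. So we may fix a matching $M_\xi$, independent of all samples, in which every such $(c,c')$ splits at most $(\delta+5\beta)n$ pairs. Since $M_\xi$ extends to a bijection, its defect is at least $\theta-2\beta$.

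The matching $M_\xi'=M_\xi\cap(S_1\times S_2)$ keeps each pair of $M_\xi$ independently with probability $p^2$. Given its size $m$, it is a uniform $m$-subset. Replacing one element changes its defect and its split fractions by $O(1/m)$. Apply the Chernoff and Azuma inequalities, with a union bound over seeds and pairs $(c,c')$. Except with probability $n^{O(K)}e^{-\Omega(\beta^2\mu)}=o(1)$, every $M_\xi'$ has size at least $\mu/2$, and its defect and all its split fractions are within $\beta$ of those of $M_\xi$.

On this event the challenger may play $M_\xi'$ at every position $\xi$. A legal reply splits at least $(\theta/32-2\beta)n$ pairs of $M_\xi$. It therefore increases the entropy by $\delta\ge\theta/32-7\beta\ge\theta/50$. The entropy never exceeds $\log_2n$, so the prover cannot complete $K$ rounds. \qed

\subsection{Proof of Proposition~\ref{prop:query}}

Draw a uniform bijection $\pi$ under both hypotheses; under $\maH_0$ it is independent of the graphs. Couple the two runs so that they agree until, for the first time, $\pi$ maps a queried pair of $X$ to a queried pair of $Y$. Before that time all new answers are independent fair bits under both hypotheses. Under $\maH_0$ the queries are independent of $\pi$, so this event has probability at most $(Q^2/4)/\binom n2$. \qed

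\subsection{Proof of Proposition~\ref{prop:induced}}

Put $p=2s/n$. With probability $1-o(1)$, a $p$-sample has at least $s$ vertices in each graph, and then induced samples of size $s$ can be drawn from it. So it suffices to treat a $p$-sample.

Let $F_{ij}$ be the number of types with $i$ sampled vertices in $V_1$ and $j$ in $V_2$. Given $F=(F_{ij})_{(i,j)\ne(0,0)}$, the observation has the same law under both hypotheses. It remains to compare the two laws of $F$. Let $e_{ij}$ denote the coordinate vectors.

Under both hypotheses, the numbers of sampled light vertices in the two graphs are independent $\Bin(n-hb,p)$ variables. Couple them to be equal. Let $J$ be the number of light types sampled in both graphs under $\maH_1$, so that $\E J\le p^2n$. The light contributions to $F$ under the two hypotheses differ by $J(e_{11}-e_{10}-e_{01})$.

The heavy contribution $G$, with the cell $(0,0)$ included, is independent of the light one. Under both hypotheses it is multinomial with $h$ trials and cell probabilities $q_iq_j$, where $q_i=\mathbb P(\Bin(b,p)=i)$. Both $q_0$ and $q_1$ are bounded below by a constant.

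Condition on $G_{11}+G_{10}$ and on all other cells. Then $G_{11}$ is binomial, hence unimodal, so shifting it by one changes its law by at most its largest point probability. This gives
\[
\TV(G,\,G+e_{11}-e_{10})=O\big(\E(1+G_{11}+G_{10})^{-1/2}\big)=O(h^{-1/2}).
\]
The same bound holds for the shift $e_{00}-e_{01}$. Apply each shift $J$ times, and then discard the cell $(0,0)$. The two laws of $F$ are at distance $O(\E J/\sqrt h)=O(s^{3/2}/n)$. \qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:noise}}

(a) With probability $1-o(1)$, all $|O_e|$ are $O(\sigma\sqrt{\log n})$ and all $|g_e|$ are $O(\sigma^2\log n)$. Since $\Lambda^2\ge\sigma^2\log^2n$, the claim follows.

(b) Fix $\xi$. Put $\psi(x)=k^{-1/2}(X_{xc_i})_i$ on $V_1$ and $\psi(y)=k^{-1/2}(Y_{yc_i'})_i$ on $V_2$. Call a pair of distinct vertices outside the seed \emph{bad} if it violates \eqref{eq:euclid}. For such a pair, the $k$ terms defining $D_\xi$ are independent and have sub-exponential norm $O(\sigma^2)$. Their average has mean $\|\psi(x)-\psi(y)\|^2$, and taking the positive part does not increase the error. By Bernstein's inequality, the pair is bad with probability at most $2e^{-\Omega(k\zeta^2/\sigma^4)}\le n^{-10}$.

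Disjoint pairs use disjoint sets of entries. So the probability that some seed has $k$ disjoint bad pairs is at most $n^{2k}(2n)^{2k}n^{-10k}=o(1)$. Otherwise, let $E_\xi$ consist of the seed vertices and the vertices of a maximal family of disjoint bad pairs.

(c) By Birkhoff's theorem, $\hcost(P)-\cost(P)$ is a convex combination, over pairs of bijections $\pi,\pi'$, of
\[
\frac1{n^2}\sum_{x,x'}\Big[(g_{xx'}-X_{xx'}^2)+(g_{yy'}-Y_{yy'}^2)-2(A-X)_{xx'}B_{yy'}-2X_{xx'}(B-Y)_{yy'}\Big],
\]
where $y=\pi(x)$ and $y'=\pi'(x')$. The first two sums do not depend on $\pi,\pi'$. By Bernstein's inequality they contribute $o(\Lambda^{-2})$ with probability $1-o(1)$.

For the third sum, condition on $B$; its entries are at most $\Lambda$ in absolute value with probability $1-o(1)$. Then each of the last two sums is centered and sub-Gaussian with variance proxy $O(\Lambda^4n^2)$. It exceeds $\Lambda^{-2}n^2/4$ in absolute value with probability $e^{-\Omega(n^2/\Lambda^8)}$. A union bound over the $(n!)^2$ pairs completes the proof. \qed

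\subsection{Proof of Lemma~\ref{lem:coord}}

Fix distinct $x,y\in V$. Consider first the average of the terms $\Delta$ over all $n$ coordinates $(v,\pi^*(v))$. It has mean $\|\psi(x)-\psi(y)\|^2$. The terms are independent, apart from two terms that share the entry $xy$ when $x$ and $y$ lie in the same graph. By Lemma~\ref{lem:noise}(a), those two contribute $O(\Lambda^2/n)$. By Bernstein's inequality and a union bound, with probability $1-o(1)$ all these averages are within $\zeta/2$ of their means.

Now fix such observations, and sample $k$ coordinates without replacement. By Hoeffding's inequality, the sample average deviates from the full average by more than $\zeta/2$ with probability at most $2e^{-k\zeta^2/(8\Lambda^4)}=2e^{-\Lambda^2/8}=o(n^{-2})$. A union bound over pairs finishes the proof for $D_\xi$. The same argument applies to the anchors. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

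Take $\psi$ from \eqref{eq:euclid}. The Gaussian kernel is positive semidefinite, so there are vectors $\Phi(x)$, $x\in U$, with
\[
\kappa(x,y):=\langle\Phi(x),\Phi(y)\rangle=a(x)a(y)e^{-\lambda\|\psi(x)-\psi(y)\|^2}\in[0,1].
\]
Since $\lambda\zeta=\eta$, we have $e^{-\eta}\kappa\le w_\xi\le e^\eta\kappa$ on $U_1\times U_2$. For $F\subseteq U$ put $m_F=\sum_{x\in F}\Phi(x)$, and write $m_j=m_{U_j}$.

Let $x,x'\in U_j$. If they are equal or their pair is not distorted, then $\kappa(x,x')\le e^{3\eta}a(x)a(x')e^{-\lambda D_0(x,x')}$. Otherwise $\kappa(x,x')\le1$. By \eqref{eq:sinkhorn} and admissibility,
\begin{equation}\label{eq:own}
\sum_{x\in U_j}\big(\langle\Phi(x),m_j\rangle-1\big)_+\le(e^{3\eta}-1)n+2\eta n\le6\eta n .
\end{equation}
In particular $\|m_j\|^2\le(1+6\eta)n$. On $U_1\times U_2$, the matrix $\kappa$ has total weight $\langle m_1,m_2\rangle$, row sums $\langle\Phi(x),m_2\rangle$ and column sums $\langle m_1,\Phi(y)\rangle$. Part (a) follows from the Cauchy--Schwarz inequality.

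Under the hypothesis of (b), $\langle m_1,m_2\rangle\ge(1-13\eta)n$. Hence
\[
\|m_1-m_2\|^2\le2(1+6\eta)n-2(1-13\eta)n=38\eta n .
\]
Let $F$ be the set of $x\in U_1$ whose row sum exceeds $1$. All inner products are nonnegative, so $\|m_F\|\le\|m_1\|$. With \eqref{eq:own}, this gives
\[
\sum_{x\in F}\big(\langle\Phi(x),m_2\rangle-1\big)\le6\eta n+\langle m_F,m_2-m_1\rangle=O(\sqrt\eta\,n).
\]
The same bound holds for the columns.

Scale down the rows of $\kappa|_{U_1\times U_2}$ whose sums exceed $1$, and then do the same for the columns. This removes weight $O(\sqrt\eta\,n)$. Extended by zero to $V_1\times V_2$, the result is doubly substochastic with total weight $n-O(\sqrt\eta\,n)$. Any doubly substochastic matrix can be increased entrywise to a doubly stochastic matrix $P$, and here this adds weight $O(\sqrt\eta\,n)$. Since $\kappa$ and $w_\xi$ differ by $O(\eta n)$ in total on $U_1\times U_2$, we obtain $\|P-w_\xi^U\|_1=O(\sqrt\eta\,n)$.

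Finally, Lemma~\ref{lem:noise}(a) gives $|\hcost(P)-\hcost(w_\xi^U)|=O(\Lambda^2\sqrt\eta)=O(\Lambda^{-2})$. Lemma~\ref{lem:noise}(c) completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:sample}}

Write $w=w_\xi^U$. For a function $f$ on $V_1\times V_2$, put $N_S(f)=\sum_{(x,y)\in S_1\times S_2}w(x,y)f(x,y)$. Its mean is $p^2\sum wf$. Two of its terms are independent unless they share a vertex. By Lemma~\ref{lem:kernel}(a), the squared row sums of $w$ add up to at most $4n^{3/2}$, and so do the squared column sums. Therefore
\[
\mathrm{Var}\,N_S(f)\le\|f\|_\infty^2\big(2p^2n+8p^3n^{3/2}\big)\le10\|f\|_\infty^2\,\mu^{3/2}.
\]
Since $\mu^{-1/4}=\Lambda^{-9}$, it follows that
\begin{equation}\label{eq:dev}
\E|N_S(f)-\E N_S(f)|\le4\|f\|_\infty\,\mu\Lambda^{-9}.
\end{equation}
With $f=1$, Markov's inequality gives the first claim.

For the second, note that $\E Z^U=\mu^2\,\hcost(w)$. Given $S'$, we have $Z^U=N_S(f)$ with $\|f\|_\infty\le\Lambda^2N_{S'}(1)$, and $\E N_{S'}(1)\le2\mu$. Also $\E[Z^U\mid S']=N_{S'}(f')$ for a deterministic $f'$ with $\|f'\|_\infty\le2\mu\Lambda^2$. Two applications of \eqref{eq:dev} give $\E|Z^U-\E Z^U|\le16\mu^2\Lambda^{-7}$. Markov's inequality completes the proof. \qed

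\subsection{Proof of Lemma~\ref{lem:round}}

By Birkhoff's theorem, $P$ is an average of permutation matrices. So there is a bijection $\pi$ such that
\begin{equation}\label{eq:half}
\E\big(X_{uv}-Y_{\pi(u)v'}\big)^2\le\cost(P),
\end{equation}
where $u$ is uniform and $(v,v')$ is independent of $u$ with law $P/n$.

Let $x,x'$ be independent and uniform in $V_1$. Given them, draw $y$ from $P(x,\cdot)$ and, independently, $z$ from $P(\cdot,\pi(x'))$. Then $(x,y)$ and $(z,\pi(x'))$ are independent with law $P/n$. Write
\[
X_{xx'}-Y_{\pi(x)\pi(x')}=(X_{xx'}-Y_{y\pi(x')})+(Y_{y\pi(x')}-X_{xz})+(X_{xz}-Y_{\pi(x)\pi(x')}).
\]
The middle term has second moment $\cost(P)$. The other two have second moment at most $\cost(P)$, by \eqref{eq:half} and the symmetry of $X$ and $Y$. The triangle inequality in $L^2$ gives the claim. \qed

\end{document}
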